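\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{xcolor,microtype}
\usepackage{hyperref}
\colorlet{darkblue}{blue!50!black}
\hypersetup{colorlinks=true,linkcolor=darkblue,citecolor=blue,urlcolor=blue}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
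\newcommand{\ran}{\rangle}
\newcommand{\reach}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\Hone}{\textup{(H$_1$)}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}

\title{Approximate controllability of periodic nonlinear Schr\"odinger
equations with bilinear controls: a short proof by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nersesyan recently proved that the polynomial nonlinear Schr\"odinger
equation on $\T^d$, with $2d+1$ bilinear controls, is approximately
controllable in $H^s$ between nowhere vanishing states of unit mass, for
every integer $s>d/2$ and at every positive time. We give a short proof of
this theorem in its full generality. The phase control of Duca and
Nersesyan lets the system follow any solution of a linear Schr\"odinger
equation with a real time-dependent potential, and two explicit families
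of linear solutions then suffice. In the first, the density obeys a heat
equation. The second consists of free waves with three Fourier modes and
changes the winding vector. Optimal transport, diffeomorphisms, and the
eikonal equation are not needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $d,p\ge1$ be integers, $\kappa\in\R$, and $\T^d=\R^d/2\pi\Z^d$. The
subject of this paper is the controlled nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{E:nls}
i\partial_t\psi=-\Delta\psi+V(x)\psi+\kappa|\psi|^{2p}\psi
+\lan u(t),Q(x)\ran\psi,\qquad x\in\T^d.
\end{equation}
The functions $V\in C^\infty(\T^d;\R)$ and
$Q=(Q_1,\dots,Q_q)\in C^\infty(\T^d;\R^q)$ are fixed, and
$u\in L^2(0,T;\R^q)$ is the control. We work in $H^s=H^s(\T^d;\C)$, with
norm $\|\cdot\|_s$. The flow preserves the unit sphere $\bS$ of
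$L^2(\T^d;\C)$. With $e_1,\dots,e_d$ the canonical basis of $\R^d$ and
$K=\{e_1,\dots,e_{d-1},e_1+\dots+e_d\}$, the hypothesis on $Q$ is
\begin{equation}\label{E:modes}
\operatorname{span}\{Q_1,\dots,Q_q\}\ \text{ contains }\
\mathbf1,\ \cos\lan k,x\ran,\ \sin\lan k,x\ran\ \text{ for all }k\in K.
\end{equation}
We give a new proof of the following result of Nersesyan~\cite{NLSI}.

\begin{maintheorem}
Suppose that \eqref{E:modes} holds and that $s>d/2$ is an integer. Let
$\psi_0,\psi_1\in H^s\cap\bS$ have no zeros, and let $T,\e>0$. Then, for
some $u\in L^2(0,T;\R^q)$, equation~\eqref{E:nls} has a solution
$\psi\in C([0,T];H^s\cap\bS)$ with
$$
\psi(0)=\psi_0,\qquad \|\psi(T)-\psi_1\|_s<\e.
$$
\end{maintheorem}

As in~\cite{NLSI}, hypothesis~\eqref{E:modes} may be weakened to a
saturation condition; see Theorem~\ref{T:general}. Besides local
well-posedness and textbook inequalities, we quote only the theorem of Duca
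and Nersesyan~\cite{DN} on which~\cite{NLSI} also rests: multiplication by
$e^{i\theta}$, with $\theta$ real and periodic, can be approximated in
arbitrarily short time.

Put $\phi_l(x)=(2\pi)^{-d/2}e^{i\lan l,x\ran}$ for $l\in\Z^d$. A state
without zeros factors as $ae^{i\theta}\phi_l$, where $a>0$ and $\theta$ are
real and periodic, and $l$ is called its \emph{winding vector}
(Lemma~\ref{L:polar}). Multiplication by a phase affects neither $a$
nor~$l$, so the problem is to change these two.

\subsection*{Previous work}

The phase control of~\cite{DN} is a bilinear counterpart of the method of
Agrachev and Sarychev~\cite{AS05}. Beauchard and Pozzoli~\cite{BP} combined
phases with transport by diffeomorphisms to control linear equations in
$L^2$ in small time. Their strategy was carried over to the logarithmic
equation in~\cite{BCP}, and to polynomial equations in Sobolev spaces of
low regularity in~\cite{BDR}. For the semiclassical cubic equation on the
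circle, positive densities and momenta are controlled in~\cite{CXZ}.

The only earlier proof of the Main Theorem that we know is the one
in~\cite{NLSI}. There the amplitude is moved along an optimal transport
map. This requires the theorems of Brenier and Caffarelli, Sobolev
regularity for the Monge--Amp\`ere equation, the calculus of Sobolev
diffeomorphisms, and a semiclassical limit in $H^s$ based on the eikonal
equation and commutator estimates. The winding vector is changed by
rescaling and periodizing a dispersive solution on the line, and the
nonlinearity is then estimated in the Wiener algebra. A further argument
adjusts the time. We retain the plan of~\cite{NLSI}, which is to treat each
winding vector separately and to link different ones by a short trajectory,
but we use none of the tools just listed.

Several ingredients below have precedents. The Lie--Trotter argument of
Proposition~\ref{P:track} is used in~\cite[Corollary~1.8]{NLSI} to return
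near $\phi_l$, and in~\cite[Proposition~2.2]{NLSII} to follow the free flow
on the circle; we only add a time-dependent potential. (The latter paper
removes the restriction on zeros for $d=1$, taking the Main Theorem as an
input.) Computing a potential from a prescribed density, through Madelung's
equations~\cite{Mad}, is known in physics as inverse engineering or the
fast-forward method~\cite{MN,TMRM}. In particular, Cufaro Petroni,
De~Martino, De~Siena, and Illuminati~\cite[Section~6]{CDDI} turn solutions
of Fokker--Planck equations into wave functions whose densities relax as
$t\to\infty$. Formula~\eqref{E:ansatz} below is a variant of theirs with a
time-dependent diffusion coefficient. In another context, Kim and
Milman~\cite{KM} used the heat flow in place of Brenier's map. Finally,
offsetting the growth of a high norm by a rate of convergence in a lower
one is the device of Bona and Smith~\cite{BS}. Our contribution is to show
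that these ideas, with the three-mode wave below, give the whole theorem,
including initial states that are merely in $H^s$.

\subsection*{From linear trajectories to state control}

\noindent\emph{Step~1. Reduction to a linear equation.}
Let $W(t,x)$ be real and let $z$ solve
\begin{equation}\label{E:lin}
i\partial_tz=-\Delta z+W(t,x)z.
\end{equation}
Along $z$, this equation differs from the uncontrolled NLS equation by the
real potential $V+\kappa|z|^{2p}-W$. Over a short interval the difference
amounts to a phase, which the controls can undo. Hence~\eqref{E:nls} can be
steered from $z(0)$ to any neighborhood of $z(T)$ in time exactly $T$. From
then on, $V$, $\kappa$, $p$, and $Q$ play no role.

\medskip\noindent\emph{Step~2. Flattening the amplitude.}
If $\rho>0$ satisfies
$\partial_t\rho+2\lan l,\nabla\rho\ran=\lambda(t)\Delta\rho$, then
\begin{equation}\label{E:ansatz}
z=\rho^{(1-i\lambda(t))/2}\,\phi_l
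\end{equation}
solves~\eqref{E:lin} with a real potential. We choose $\lambda$ so that the
entire heat flow is run through before time $T$, which gives $z(T)=\phi_l$.
For data in $H^s$ the potential may be singular at $t=0$, and we switch it
off on a short initial interval. Reversing time leads from $\phi_l$ to any
smooth positive amplitude.

\medskip\noindent\emph{Step~3. Passing from $l$ to $m$.}
Up to a constant factor, the values of
$\phi_l^{-1}e^{it\Delta}(2\phi_l+2\phi_m+\phi_{2l-m})$ trace an ellipse
whose center moves on a circle. At an instant when the origin enters the
ellipse, the winding vector jumps from $l$ to $m$.

\medskip
Sections~\ref{S:1}, \ref{S:2}, and~\ref{S:3} carry out these three steps in
turn. The Appendix justifies the factorization of states without zeros.

\section{Preliminaries}\label{S:1}

This section collects the results that we quote and makes the reduction
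to~\eqref{E:lin}. An integer $s>d/2$ is fixed from now on, and $H^s_\R$
stands for $H^s(\T^d;\R)$. Solutions are understood in the sense of
Duhamel's formula.

\subsection{Sobolev estimates and well-posedness}

For real $k\ge0$, let
$\|f\|_k^2=(2\pi)^d\sum_{n\in\Z^d}(1+|n|^2)^k|\hat f(n)|^2$, so that
$e^{it\Delta}$ is unitary on $H^k$. Put
$$
r=s-\tfrac14 .
$$
Since $2s\ge d+1$, we have $r>d/2$. We need two classical inequalities
(see, e.g., \cite[Appendix~A]{Tao} and~\cite[Chapter~13]{Taylor}). The
first is the product estimate
\begin{equation}\label{E:product}
\|fg\|_k\le C_k\big(\|f\|_r\|g\|_k+\|f\|_k\|g\|_r\big),\qquad k\ge r,
\end{equation}
which shows in particular that $H^r$ and $H^s$ are algebras. The second is
Moser's estimate: if $G:\C\to\C$ is smooth as a function of two real
variables and $k\ge s$ is an integer, then
\begin{equation}\label{E:moser}
\|G(f)\|_k\le C_{G,k,M}\,(1+\|f\|_k)\qquad
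\text{for }f\in H^k,\ \|f\|_{L^\infty}\le M.
\end{equation}
Applied to the first derivatives of $G$, it also shows that
$f\mapsto G(f)$ is Lipschitz on bounded subsets of~$H^k$.

We keep the notation of~\cite{DN,NLSI}. Thus $\Theta(v,T)$ consists of the
controls $u\in L^2(0,T;\R^q)$ for which~\eqref{E:nls} has a solution in
$C([0,T];H^s)$ starting from $v$. This solution is unique, has constant
$L^2$ norm, and is written $\cR_t(v,u)$. We abbreviate
$$
S_t(v)=\cR_t(v,0),\qquad F(v)=(V+\kappa|v|^{2p})v.
$$
As $F$ is Lipschitz on bounded subsets of $H^s$, the contraction principle
and Gronwall's inequality give the following standard facts;
cf.~\cite[Proposition~1.1]{DN} and~\cite[Section~3.3]{Tao}.

\begin{proposition}\label{P:wp}
\textup{(i)} If $u\in\Theta(v,T)$, then $\cR_T(\cdot,u)$ is defined and
continuous on a neighborhood of $v$ in $H^s$.

\textup{(ii)} For each ball $B\subset H^s$ there are $h_0,C>0$ such that
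$(t,v)\mapsto S_t(v)$ is defined, bounded, and continuous on
$[0,h_0]\times B$, and
$$
\|S_t(v)-S_t(w)\|_s\le e^{Ct}\|v-w\|_s,\qquad v,w\in B,\quad 0\le t\le h_0.
$$
\end{proposition}

Likewise, for $W\in C([0,T];H^s_\R)$, the linear equation~\eqref{E:lin} has
exactly one solution in $C([0,T];H^s)$ with a given initial value in $H^s$.

\subsection{Control of phases}

\begin{definition}
For $v,w\in H^s$ and $T>0$, we write $v\reach{T}w$ if $w$ lies in the
$H^s$ closure of $\{\cR_T(v,u):u\in\Theta(v,T)\}$.
\end{definition}

For fixed $v$ and $T$, the set of such $w$ is closed. Moreover,
\begin{equation}\label{E:trans}
v_0\reach{T_1}v_1\quad\text{and}\quad v_1\reach{T_2}v_2
\qquad\text{imply}\qquad v_0\reach{T_1+T_2}v_2 .
\end{equation}
Indeed, by Proposition~\ref{P:wp}(i), a control that brings $v_1$ into a
given open neighborhood of $v_2$ does the same for all states near $v_1$,
and one of these can be reached from $v_0$ at time $T_1$.

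The saturation condition of~\cite{DN} is the following. Let
$\HH_0=\operatorname{span}\{Q_1,\dots,Q_q\}$, and let $\HH_{j+1}$ be the
largest vector space consisting of functions
$\theta_0-|\nabla\theta_1|^2-\dots-|\nabla\theta_n|^2$ with $n\ge1$ and
$\theta_0,\dots,\theta_n\in\HH_j$.
\begin{itemize}
\item[\Hone] The spaces $\HH_j$, $j\ge0$, have dense union in
$C^{s+2}(\T^d;\R)$.
\end{itemize}
It is shown in~\cite[Sections~2 and~4]{DN} that \eqref{E:modes}
implies~\Hone.

\begin{theorem}[{\cite[Theorem~2.2]{DN}}]\label{T:phase}
Suppose that \Hone{} holds. Given $v\in H^s$, $\theta\in H^s_\R$, and
$\e,\tau>0$, one can find $t\in(0,\tau)$ and $u\in\Theta(v,t)$ with
$\|\cR_t(v,u)-e^{i\theta}v\|_s<\e$.
\end{theorem}

In~\cite{DN} the phase belongs to $C^{s+2}(\T^d;\R)$. The two statements
are equivalent, because this space is dense in $H^s_\R$ and
$\theta\mapsto e^{i\theta}v$ is continuous in $H^s$.

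\subsection{Following linear trajectories}

\begin{proposition}\label{P:track}
Suppose that \Hone{} holds. Let $T>0$ and $W\in C([0,T];H^s_\R)$, and let
$z\in C([0,T];H^s)$ solve~\eqref{E:lin}. Then
$$
e^{i\eta_0}z(0)\reach{T}e^{i\eta_1}z(T)\qquad
\text{for all }\eta_0,\eta_1\in H^s_\R.
$$
\end{proposition}

\begin{proof}
\emph{Step~1. One time step.}
Let $B\subset H^s$ be the ball with center $0$ and radius
$1+\max_t\|z(t)\|_s$, and take $h_0$ from Proposition~\ref{P:wp}(ii). For
$0<h\le h_0$, $0\le t\le T-h$, and $v\in B$, define
$$
\theta(t)=V+\kappa|z(t)|^{2p}-W(t)\in H^s_\R,\qquad
\Phi_{t,h}(v)=e^{ih\theta(t)}S_h(v).
$$
All remainders in this step are measured in $H^s$ and are uniform in $t$.
We have $e^{ih\theta(t)}=1+ih\theta(t)+O(h^2)$, so, with a larger $C$,
\begin{equation}\label{E:stable}
\|\Phi_{t,h}(v)-\Phi_{t,h}(w)\|_s\le e^{Ch}\|v-w\|_s,\qquad v,w\in B.
\end{equation}
By Duhamel's formula for the two equations,
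$$
S_h(z(t))-z(t+h)=-i\int_0^he^{i(h-\tau)\Delta}
\big[F\big(S_\tau(z(t))\big)-W(t+\tau)z(t+\tau)\big]\,\dd\tau .
$$
The integrand is continuous in $(t,\tau,h)$ on the compact set
$\{0\le\tau\le h\le h_0,\ 0\le t\le T-h\}$, and it equals $\theta(t)z(t)$
when $\tau=h=0$. Uniform continuity gives
$S_h(z(t))=z(t+h)-ih\theta(t)z(t)+o(h)$. Multiplying by $e^{ih\theta(t)}$
and using $z(t+h)=z(t)+o(1)$, we find
\begin{equation}\label{E:consistent}
\|\Phi_{t,h}(z(t))-z(t+h)\|_s\le h\,\omega(h),
\qquad\text{where }\omega(h)\to0\text{ as }h\to0 .
\end{equation}

\emph{Step~2. Iteration.}
Let $h=T/N$ with $N$ a large integer. By a \emph{correction} we mean a
control supplied by Theorem~\ref{T:phase} for the current state, with
duration less than $h/(N+1)$ and error less than $h^2$.

A correction with phase $-\eta_0$ takes $e^{i\eta_0}z(0)$ to a state $v_0$.
If $j\le N-2$ and $v_j\in B$, we apply zero control for time $h$ and then a
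correction with phase $h\theta(jh)$, and we call the result $v_{j+1}$.
By~\eqref{E:stable} and~\eqref{E:consistent}, the errors
$E_j=\|v_j-z(jh)\|_s$ satisfy $E_0<h^2$ and
$E_{j+1}\le e^{Ch}E_j+h(\omega(h)+h)$. Hence
$$
E_j\le(j+1)h\,e^{Cjh}(\omega(h)+h)\le Te^{CT}(\omega(h)+h).
$$
For large $N$ the right-hand side is less than $1$. By induction, all of
$v_0,\dots,v_{N-1}$ are then defined and lie in $B$.

A last correction, with phase $\eta_1$, takes $v_{N-1}$ to a state $w_N$,
and $w_N\to e^{i\eta_1}z(T)$ as $N\to\infty$. We have used $N-1$ intervals
of length $h$ and $N+1$ corrections, so the time left until $T$ is some
$\tau_N\in(0,h)$. We spend it with zero control. By
Proposition~\ref{P:wp}(ii), applied to a ball around $e^{i\eta_1}z(T)$, the
final state $S_{\tau_N}(w_N)$ exists for large $N$ and converges to
$e^{i\eta_1}z(T)$.
\end{proof}

\section{Heat flow and amplitude control}\label{S:2}

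The goal of this section is the case of equal winding vectors.

\begin{proposition}\label{P:same}
Suppose that \Hone{} holds. If $\psi_0,\psi_1\in H^s\cap\bS$ have no zeros
and share the same winding vector, then $\psi_0\reach{T}\psi_1$ for every
$T>0$.
\end{proposition}

The proof, given in Section~\ref{SS:amp}, uses the following solution
of~\eqref{E:lin}.

\subsection{An explicit linear trajectory}

\begin{lemma}\label{L:heat}
Let $T>0$ and $l\in\Z^d$, and let $b\in H^s_\R$ be positive, with
$b\phi_l\in\bS$. There are $z\in C([0,T];H^s)$, $W\in C((0,T];H^s_\R)$, and
$\eta\in H^s_\R$ such that $z$ solves~\eqref{E:lin} on $[\delta,T]$ for
every $\delta\in(0,T)$,
$$
z(0)=be^{i\eta}\phi_l,\qquad z(T)=\phi_l,
$$
and, for some $C>0$,
\begin{equation}\label{E:Wbounds}
\|W(t)\|_s\le Ct^{-1},\qquad \|W(t)\|_r\le Ct^{-7/8},\qquad 0<t\le T.
\end{equation}
If $b$ is smooth, then $W\in C([0,T];H^s_\R)$ and $z$ solves~\eqref{E:lin}
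on $[0,T]$.
\end{lemma}

\begin{proof}
\emph{Step~1. The formulas.}
For $0\le t<T$, put
$$
\Lambda(t)=\frac t{T-t},\qquad \lambda=\Lambda',\qquad
\rho(t,x)=\big(e^{\Lambda(t)\Delta}b^2\big)(x-2tl).
$$
Then $\rho\in C([0,T);H^s)$, and $\rho$ is smooth for $0<t<T$, where it
solves $\partial_t\rho+2\lan l,\nabla\rho\ran=\lambda\Delta\rho$. By the
maximum principle, its values stay in $[\min b^2,\max b^2]$. On this
interval the logarithm and the powers are restrictions of smooth functions
on $\C$, so~\eqref{E:moser} applies to them. Define
$$
a=\sqrt\rho,\qquad f=\log a,\qquad z=e^{(1-i\lambda)f}\phi_l,\qquad
W=(1+\lambda^2)\frac{\Delta a}a+\lambda'f-|l|^2 .
$$
Thus $W$ is real, $z\in C([0,T);H^s)$, and $z(0)=be^{i\eta}\phi_l$ with
$\eta=-T^{-1}\log b$. In terms of $f$, the equation for $\rho$ reads
$\partial_tf+2\lan l,\nabla f\ran=\lambda(\Delta f+2|\nabla f|^2)$.
Therefore, for $0<t<T$,
\begin{align*}
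\frac{i\partial_tz+\Delta z}z
&=(1-i\lambda)\Big[i\big(\partial_tf+2\lan l,\nabla f\ran\big)
+\Delta f+(1-i\lambda)|\nabla f|^2\Big]+\lambda'f-|l|^2\\
&=(1-i\lambda)(1+i\lambda)\big(\Delta f+|\nabla f|^2\big)+\lambda'f-|l|^2=W,
\end{align*}
which is~\eqref{E:lin}. If $b$ is smooth, all these functions are smooth up
to $t=0$.

\emph{Step~2. The interval $[T/2,T)$.}
Here $\Lambda\ge1$. Since $b^2$ has mean value $1$, its Fourier expansion
gives $\|\rho-1\|_{s+2}\le Ce^{-\Lambda}$, and hence
$$
\|a-1\|_{s+2}+\|a^{-1}-1\|_s+\|f\|_s\le Ce^{-\Lambda}.
$$
On the other hand, $\lambda=(1+\Lambda)^2/T$ and
$\lambda'=2(1+\Lambda)^3/T^2$ are polynomials in $\Lambda$. It follows that
$z(t)\to\phi_l$ and $W(t)\to-|l|^2$ in $H^s$ as $t\to T$. We take these
limits as the values at $T$, and Duhamel's formula extends to $t=T$ by
continuity.

\emph{Step~3. The interval $(0,T/2]$.}
Here $\lambda$ and $\lambda'$ are bounded and $\Lambda\ge t/T$. The Fourier
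expansion now gives $\|\rho\|_s\le C$ and $\|\rho\|_{s+2}\le Ct^{-1}$.
By~\eqref{E:moser} and interpolation,
$$
\|a\|_s+\|a^{-1}\|_s+\|f\|_s\le C,\qquad \|a\|_{s+2}\le Ct^{-1},\qquad
\|a\|_{r+2}\le\|a\|_s^{1/8}\|a\|_{s+2}^{7/8}\le Ct^{-7/8}.
$$
As $H^r$ and $H^s$ are algebras, $\|W\|_k\le C(1+\|a\|_{k+2})$ for $k=r,s$.
This proves~\eqref{E:Wbounds}.
\end{proof}

\subsection{Control of positive amplitudes}\label{SS:amp}

\begin{proof}[Proof of Proposition~\ref{P:same}]
Write $\psi_j=a_je^{i\theta_j}\phi_l$, $j=0,1$, as in Lemma~\ref{L:polar}.
In view of~\eqref{E:trans}, it suffices to show that
$\psi_0\reach{T}\phi_l$ and $\phi_l\reach{T}\psi_1$ for every $T>0$.

\emph{Step~1. From $\psi_0$ to $\phi_l$.}
Take $z$ and $W$ from Lemma~\ref{L:heat} with $b=a_0$, so that $\psi_0$ and
$z(0)$ differ by a phase in $H^s_\R$. For $\delta\in(0,T)$, let $w_\delta$
be the solution of~\eqref{E:lin} on $[\delta,T]$ with
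$$
w_\delta(\delta)=e^{i\delta\Delta}z(0)-z(\delta).
$$
We apply Proposition~\ref{P:track} first to the free solution
$e^{it\Delta}z(0)$ on $[0,\delta]$, and then to $z+w_\delta$ on
$[\delta,T]$:
$$
\psi_0\ \reach{\delta}\ e^{i\delta\Delta}z(0)\
\reach{T-\delta}\ \phi_l+w_\delta(T).
$$
By~\eqref{E:trans} and closedness, we only have to prove that
$\|w_\delta(T)\|_s\to0$ as $\delta\to0$. The constants below do not depend
on $\delta$.

Since $z\in C([0,T];H^s)$, we have $\|w_\delta(\delta)\|_s\to0$. In $H^r$
there is a rate. Writing Duhamel's formula for $z$ on $[\delta',\delta]$
and letting $\delta'\to0$, we get from~\eqref{E:Wbounds}
$$
\|w_\delta(\delta)\|_r\le C\int_0^\delta\|W(t)\|_r\|z(t)\|_r\,\dd t
\le C\delta^{1/8}.
$$
Because $\|W(t)\|_r$ is integrable on $(0,T)$, Gronwall's inequality in
$H^r$ yields $\|w_\delta(t)\|_r\le C\delta^{1/8}$ for all $t\in[\delta,T]$.
We insert this bound and~\eqref{E:Wbounds} in the product
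estimate~\eqref{E:product} with $k=s$. Duhamel's formula then gives
$$
\|w_\delta(t)\|_s\le\|w_\delta(\delta)\|_s
+C\int_\delta^t\big(\tau^{-7/8}\|w_\delta(\tau)\|_s
+\tau^{-1}\delta^{1/8}\big)\,\dd\tau .
$$
A second use of Gronwall's inequality shows that
$$
\|w_\delta(T)\|_s\le
C\big(\|w_\delta(\delta)\|_s+\delta^{1/8}\log(T/\delta)\big)
\longrightarrow0 .
$$

\emph{Step~2. From $\phi_l$ to $\psi_1$.}
The amplitude $a_1$ is the limit in $H^s$ of smooth positive functions with
the same $L^2$ norm, so by closedness we may suppose that it is smooth.
Take $z,W,\eta$ from Lemma~\ref{L:heat} with $b=a_1$ and with $-l$ in place
of $l$. Since $W$ is real, $\overline{z(T-t)}$ solves~\eqref{E:lin} on
$[0,T]$ with the potential $W(T-t)$. It starts at $\phi_l$ and ends at
$a_1e^{-i\eta}\phi_l$. Proposition~\ref{P:track}, with $\eta_0=0$ and
$\eta_1=\eta+\theta_1$, gives $\phi_l\reach{T}\psi_1$.
\end{proof}

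\section{Approximate controllability}\label{S:3}

We now prove the general form of the result, which
is~\cite[Theorem~3.1]{NLSI}. It contains the Main Theorem, because
\eqref{E:modes} implies \Hone{} and the $L^2$ norm is conserved.

\begin{theorem}\label{T:general}
Suppose that \Hone{} holds. If $\psi_0,\psi_1\in H^s\cap\bS$ have no zeros,
then $\psi_0\reach{T}\psi_1$ for every $T>0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:general}}

Different winding vectors are linked by the next lemma, whose proof
occupies Section~\ref{SS:wave}.

\begin{lemma}\label{L:wave}
For distinct $l,m\in\Z^d$, let
$$
\chi(t)=\tfrac13\,e^{it\Delta}\big(2\phi_l+2\phi_m+\phi_{2l-m}\big),
\qquad t\in\R.
$$
Then $\chi(t)\in\bS$, and there is $t_*\in\R$ such that, for all small
$\tau>0$, the states $\chi(t_*-\tau)$ and $\chi(t_*+\tau)$ have no zeros
and have winding vectors $l$ and $m$, respectively.
\end{lemma}

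\begin{proof}[Proof of Theorem~\ref{T:general}]
Let $l$ and $m$ be the winding vectors of $\psi_0$ and $\psi_1$. The case
$l=m$ is Proposition~\ref{P:same}. For $l\ne m$, fix a small
$\tau\in(0,T/2)$ as in Lemma~\ref{L:wave}. Then
$$
\psi_0\ \reach{T/2-\tau}\ \chi(t_*-\tau)\ \reach{2\tau}\
\chi(t_*+\tau)\ \reach{T/2-\tau}\ \psi_1 .
$$
The outer relations hold by Proposition~\ref{P:same}, and the middle one by
Proposition~\ref{P:track} with $W=0$. The theorem follows
from~\eqref{E:trans}.
\end{proof}

\subsection{A free trajectory with three modes}\label{SS:wave}

\begin{proof}[Proof of Lemma~\ref{L:wave}]
The three modes are orthonormal and $2^2+2^2+1=3^2$, so $\chi(t)\in\bS$.
Put $k=m-l$. From $e^{it\Delta}\phi_n=e^{-it|n|^2}\phi_n$, with $n=l$ and
$n=l\pm k$, we obtain
$$
\chi(t,x)=\tfrac13\,e^{-it(|l|^2+|k|^2)}\,\phi_l(x)\,
\gamma_t\big(\lan k,x-2tl\ran\big),
$$
where
$$
\gamma_t(y)=2e^{it|k|^2}+2e^{iy}+e^{-iy}=2e^{it|k|^2}+3\cos y+i\sin y .
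$$
The curve $\gamma_t$ is a positively oriented ellipse with center
$2e^{it|k|^2}$ and semi-axes $3$ and $1$. The origin lies outside or inside
it according as
$$
\Big(\frac{2\cos(t|k|^2)}3\Big)^2+\big(2\sin(t|k|^2)\big)^2
=\frac{4+32\sin^2(t|k|^2)}9
$$
is greater or less than $1$. As $t|k|^2$ runs from $-\pi/2$ to $0$, this
quantity decreases strictly from $4$ to $4/9$. Let $t_*$ be the time in
this range at which it equals $1$. The index $\nu$ of $\gamma_t$ about the
origin is then $0$ just before $t_*$ and $1$ just after. In both cases
$\gamma_t(y)=e^{i\nu y+g(y)}$ for some smooth $2\pi$-periodic
$g:\R\to\C$. Hence $\chi(t)$ has no zeros, and its winding vector is
$l+\nu k$.
\end{proof}

\appendix
\refstepcounter{section}
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

The following standard fact is also recorded in~\cite[Lemma~A.2]{NLSI}. We
include a direct proof.

\begin{lemma}\label{L:polar}
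If $\psi\in H^s$ has no zeros, then $\psi=ae^{i\theta}\phi_l$ with
$a,\theta\in H^s_\R$, $a>0$, and $l\in\Z^d$. The vector $l$ is determined
by $\psi$.
\end{lemma}

\begin{proof}
View $\psi$ as a continuous periodic function on $\R^d$. As $\R^d$ is
simply connected, $(2\pi)^{d/2}\psi=e^g$ for a continuous $g:\R^d\to\C$,
unique up to a constant in $2\pi i\Z$. Each difference
$g(x+2\pi e_j)-g(x)$ is continuous with values in $2\pi i\Z$, so it is a
constant $2\pi il_j$ depending only on $\psi$. This defines the only vector
$l$ for which $g-i\lan l,x\ran$ is periodic. Near any point, $g$ agrees
with $G(\psi)$ for a smooth $G:\C\to\C$, obtained by cutting off a branch
of the logarithm. By~\eqref{E:moser}, $g-i\lan l,x\ran\in H^s$. Now take
$a=e^{\Real g}$ and $\theta=\Imag g-\lan l,x\ran$.
\end{proof}

\end{document}
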